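\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\LQ}{\Lambda_{\Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\claim}[2]{\par\smallskip\noindent\emph{\textbf{Claim #1:} #2}\par\smallskip}

\begin{document}
\title{The Alexander polynomials of biprojectively H-slice knots}
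\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Alexander polynomials of biprojectively H-slice (BPH-slice) knots and of $0$-bipolar knots. In both cases they are exactly the finite sums $\sum f_i(t)f_i(t^{-1})$, with integral $f_i$, that take the value $1$ at $t=1$. This extends the Fox--Milnor theorem from the $4$-ball to definite $4$-manifolds. Our main tool is an analogue over $\Z[t^{\pm1}]$ of Brod's lattice embedding obstruction. We also solve the problem in the topological category, where the only condition is nonnegativity on the unit circle. The two answers differ: we give polynomials for which \emph{every} knot with that Alexander polynomial is topologically but not smoothly BPH-slice.
\end{abstract}
\maketitle

\section{Introduction}

Let $Z$ be a closed $4$-manifold. We call a knot \emph{H-slice} in $Z$ when it is the boundary of a null-homologous disk in the complement of an open ball. Knots that are H-slice in some $\#^n\CP$ and also in some $\#^r\CPbar$ are the \emph{BPH-slice} knots of Manolescu and Piccirillo \cite{MP23}. Allowing arbitrary smooth, simply-connected, definite manifolds of the two signs gives the \emph{$0$-bipolar} knots of Cochran, Harvey, and Horn \cite{CHH13}. Many concordance invariants treat these knots as if they were slice. The Alexander polynomial does not, as the figure-eight knot shows.

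Write $\Lambda=\Z[t^{\pm1}]$, and call $|f|^2=f(t)f(t^{-1})$ the \emph{norm} of $f\in\Lambda$. The Alexander polynomials of slice knots are the norms with value $1$ at $t=1$ \cite{FM66,Ter59}. We ask for the corresponding description of BPH-slice knots. A disk of one sign imposes no condition, since every Alexander polynomial belongs to a knot with unknotting number one \cite{Kon79,Sak77}. Disks of both signs force the Levine--Tristram signatures to vanish \cite{CHH13}, so that $\Delta_K\geq0$ on the unit circle. To our knowledge, no further restriction was known. We give the complete answer.

\begin{introthm}\label{A}
For $\Delta\in\Lambda$ with $\Delta(1)=1$, the following are equivalent:
\begin{enumerate}
\item $\Delta$ is the Alexander polynomial of a BPH-slice knot;
\item $\Delta$ is the Alexander polynomial of a $0$-bipolar knot;
\item $\Delta=|f_0|^2+\dots+|f_m|^2$ for some $m\geq0$ and $f_0,\dots,f_m\in\Lambda$.
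\end{enumerate}
Moreover, $\Delta$ is a sum of $m+1$ norms if and only if it is the Alexander polynomial of a knot that is H-slice in both $\CP$ and $\#^m\CPbar$.
\end{introthm}

By the Fej\'er--Riesz theorem, a symmetric real polynomial that is nonnegative on the circle is the norm of a real polynomial. The new content of (3) is therefore integrality, and it comes from Donaldson's theorem.

\subsection{The hermitian lattice embedding obstruction}
Our starting point is an idea of Brod \cite{Bro26}, which builds on \cite{KMRS24,Owe10}. Suppose that $\sigma(K)=0$ and that $K$ is H-slice in $\#^n\CP$. Brod glues the double cover branched over the disk to any positive-definite filling $W$ of $-\Sigma_2(K)$, and locates the coordinates of the diagonal lattice that are occupied by the $\CP$ summands. The outcome is a decomposition $Q_W=2CC^T+DD^T$ in which $D$ is square and $n$ is only the number of columns of $C$. The diagonal of $Q_W$ then bounds everything, for all $n$ at once.

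We carry out this plan in the infinite cyclic cover. A \emph{homology filling} of $\pm S^3_0(K)$ is a compact, connected $4$-manifold $W$ with that boundary for which $H_1(\partial W)\to H_1(W)$ is an isomorphism.

\begin{introthm}\label{B}
Let $K$ be H-slice in a smooth positive-definite $4$-manifold $Z$ with $H_1(Z)=0$ and $b_2(Z)=n$. Let $W$ be a smooth positive-definite homology filling of $-S^3_0(K)$ with $b_2(W)=r$. Let $Q_W(t)$ be the equivariant intersection matrix of classes $x_1,\dots,x_r\in H_2(W;\Lambda)$ that project to a basis of $H_2(W)$. Then
\[
Q_W(t)=|1-t|^2\,CC^*+DD^*,\qquad C\in M_{r\times n}(\Lambda),\quad D\in M_r(\Lambda),\quad \det D(1)=\pm1 .
\]
\end{introthm}

For example, a crossing change that unknots the figure-eight knot gives a filling with $r=1$ and $Q_W=(3-t-t^{-1})$. This polynomial is not a norm, so $n=0$ is impossible. For $n=1$ we have the decomposition $3-t-t^{-1}=|1-t|^2+1$, and the knot is in fact BPH-slice.

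Brod's obstruction needs an explicit filling. In Theorem~\ref{A}, the disk of the opposite sign supplies the filling, and we take a determinant. The resulting condition involves only $\Delta_K$.

\subsection{Additional results}
\subsubsection{The topological category}
With locally flat disks, integrality plays no role.

\begin{introthm}\label{C}
If $\Delta_K$ has no roots on the unit circle, then $K$ is topologically BPH-slice. A symmetric $\Delta\in\Lambda$ with $\Delta(1)=1$ is the Alexander polynomial of a topologically BPH-slice knot if and only if $\Delta\geq0$ on the unit circle.
\end{introthm}

\subsubsection{Polynomials that separate the categories}
Individual knots that are topologically but not smoothly BPH-slice appear in \cite{CHH13,KMRS24,Bro26}. The Alexander polynomial alone can force this behavior. For $k\geq1$, set
\[
P_k(t)=3-2(t+t^{-1})+2(t^2+t^{-2})-(t^3+t^{-3})+k(2-t^6-t^{-6}).
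\]
Since $P_k$ is symmetric and $P_k(1)=1$, it is an Alexander polynomial.

\begin{introthm}\label{D}
Every knot with Alexander polynomial $P_k$ is topologically BPH-slice but not $0$-bipolar. If such a knot has unknotting number one, then it has infinite order in the smooth concordance group. Moreover, if $K_0,K_1,\dots$ are any knots with $\Delta_{K_j}(t)=P_1(t^{6^j})$, then no nonempty sum of distinct $K_j$, taken with any signs, is $0$-bipolar.
\end{introthm}

\subsection{Earlier work}
The question settled by Theorems~\ref{A} and~\ref{C} is a realization problem of the kind solved by Seifert for all knots \cite{Sei35} and by Fox--Milnor and Terasaka for slice knots. We do not know of a place where it is posed as a numbered problem.

Friedl, Hambleton, Melvin, and Teichner applied Donaldson's theorem to the finite cyclic covers of a closed $4$-manifold with $\pi_1=\Z$ \cite{FHMT07}. The case $\pi_1=\Z$ of our Proposition~\ref{prop:standard} is due to Kawauchi \cite{Kaw14}. Disk exteriors can have complicated fundamental groups, so we prove that proposition assuming only $H_1=\Z$. Our realization argument uses Levine's surgery method \cite{Lev65}. The geometric input to Theorem~\ref{C} is due to Borodzik--Friedl \cite{BF14,BF15} and Freedman \cite{FQ90}. Such algebraic upper bounds were applied to H-sliceness in \cite{KMRS24}.

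\subsection{Further directions}
Our obstruction holds for every smooth structure, so it cannot detect an exotic $\#^n\CP$. It does suggest a finer realization problem.

\begin{question}
Which Blanchfield pairings belong to BPH-slice knots?
\end{question}

\subsection{Conventions}
Manifolds are compact, connected, and oriented. Homology has integer coefficients unless we say otherwise. Alexander polynomials are symmetric with $\Delta_K(1)=1$. We write $\bar f(t)=f(t^{-1})$, $A^*=\bar A^T$, and $\LQ=\Q[t^{\pm1}]$. The symbol $\doteq$ means equality up to a unit of $\LQ$. A polynomial in $\Lambda$ is \emph{primitive} if its coefficients have no common factor.

\subsection{Organization}
Section~\ref{sec:prelim} collects the homological background. Section~\ref{sec:lattice} proves Theorem~\ref{B}. Sections~\ref{sec:smooth}, \ref{sec:top}, and~\ref{sec:examples} prove Theorems~\ref{A}, \ref{C}, and~\ref{D}, respectively.

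\section{Preliminaries}\label{sec:prelim}

\subsection{Slicing notions}
\begin{definition}
A knot is \emph{$0$-positive} (respectively, \emph{$0$-negative}) if it is smoothly H-slice in a closed, simply-connected, positive-definite (respectively, negative-definite) $4$-manifold. It is \emph{$0$-bipolar} if it is both. It is \emph{topologically BPH-slice} if it bounds locally flat null-homologous disks in some punctured $\#^n\CP$ and in some punctured $\#^r\CPbar$.
\end{definition}

These properties are preserved by smooth concordance and by connected sum. A crossing change gives a null-homologous annulus in a twice-punctured $\CP$ or $\CPbar$, according to its sign. In particular, a knot with unknotting number one is $0$-positive or $0$-negative \cite{CHH13,MP23}.

\subsection{Modules over $\Lambda$}
The ring $\Lambda$ is a unique factorization domain of global dimension two, and its finitely generated projective modules are free \cite{Swa78}. We use two consequences, for any finitely generated module $H$.
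\begin{itemize}
\item $\Hom(H,\Lambda)$ is free. It is the kernel of a map between free modules, so it is projective.
\item $\Ext^2(H,\Lambda)$ is finite. It vanishes at all primes of height at most one, and the maximal ideals of $\Lambda$ have finite index.
\end{itemize}

Let $V$ be a $4$-manifold with $H_1(V)=\Z$. Then $H_*(V;\Lambda)$ is the homology of the infinite cyclic cover. The Wang sequence shows that $t-1$ acts surjectively on the finitely generated module $H_1(V;\Lambda)$, and hence bijectively. It follows that $H_1(V;\Lambda)$ is torsion and that $H_2(V;\Lambda)\to H_2(V)$ is onto. The \emph{equivariant intersection form} on $H_2(V;\Lambda)$ is
\[
\lambda(x,y)=\sum_{j\in\Z}(x\cdot t^jy)\,t^j .
\]
The projections of $x$ and $y$ to the $d$-fold cyclic cover have intersection number equal to the constant term of $\lambda(x,y)$ modulo $t^d-1$.

\subsection{Homology fillings}
Put $Y=S^3_0(K)$. The next two lemmas are standard. They hold in both categories, because locally flat disks have normal bundles \cite{FQ90} and compact topological manifolds have the homotopy type of finite complexes.

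\begin{lemma}\label{lem:filling}\leavevmode
\begin{enumerate}
\item If $H_1(Z)=0$, the exterior of an H-slice disk for $K$ in $Z$ is a homology filling of $Y$ with the same intersection form as $Z$.
\item If $W$ is a homology filling, then $H_3(W)=0$ and $H_2(W)$ is free with unimodular intersection form.
\item If $X$ and $W$ are homology fillings of $Y$ and $-Y$, then $M=X\cup_YW$ has $H_1(M)\cong H_1(Y)=\Z$, and $H_2(M)$ is the orthogonal sum of $H_2(X)$ and $H_2(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the disk is null-homologous, so its framing restricts to the Seifert framing and its exterior $X$ has boundary $Y$. The punctured manifold $Z^\circ$ is obtained from $X$ by attaching a $2$-handle along a meridian. The map $H_2(Z^\circ)\to H_2(Z^\circ,X)=\Z$ is intersection with the disk, so it vanishes. Thus $H_2(X)\cong H_2(Z^\circ)$, and the meridian freely generates $H_1(X)$.

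For (2), we have $H_1(W,\partial W)=0$, so by duality $H_3(W)=0$ and $H_2(W)$ is torsion-free. The map $H_3(W,\partial W)\to H_2(\partial W)$ is dual to the isomorphism $H^1(W)\to H^1(\partial W)$. Hence $H_2(\partial W)\to H_2(W)$ is zero, and $H_2(W)\to H_2(W,\partial W)\cong\Hom(H_2(W),\Z)$ is an isomorphism. Part (3) now follows from the Mayer--Vietoris sequence.
\end{proof}

\begin{lemma}\label{lem:order}
Let $W$ be a homology filling of $\pm Y$ with $b_2(W)=r$. Then $H_2(W;\LQ)$ has rank $r$. If $A$ is the matrix of $\lambda$ in a basis of $H_2(W;\LQ)$ modulo torsion, then $\Delta_K\doteq|g|^2\det A$ for some $g\in\LQ$.
\end{lemma}

\begin{proof}
All coefficients in this proof are in the principal ideal domain $\LQ$. We use duality and the universal coefficient theorem throughout. The modules $H_0(Y)$ and $H_2(Y)$ are both $\LQ/(t-1)$, and $H_1(Y)$ has order $\Delta_K$. Since $H_1(W)$ and its quotient $H_1(W,Y)$ are torsion, we have $H_3(W)=0$ and $H_3(W,Y)\cong\LQ/(t-1)$. Thus $H_2(W)$ has rank $\chi(W)=r$. Also, the injection $H_3(W,Y)\to H_2(Y)$ is an isomorphism, which leaves an exact sequence
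\[
0\to H_2(W)\xrightarrow{\ j\ }H_2(W,Y)\to H_1(Y)\to H_1(W)\to H_1(W,Y)\to0 .
\]
Let $a$ be the order of $H_1(W)$, and let $b$ be the order of the torsion submodule of $H_2(W)$. Then the torsion submodule of $H_2(W,Y)$ has order $\bar a$, and $H_1(W,Y)$ has order $\bar b$. Since $j$ is injective, $g=\bar a/b$ lies in $\LQ$. Modulo torsion, $j$ is the adjoint of $\lambda$, so its cokernel has order $g\det A$. Exactness gives $\Delta_K\doteq(g\det A)\,a/\bar b=|g|^2\det A$.
\end{proof}

\section{The hermitian lattice embedding obstruction}\label{sec:lattice}

We use Donaldson's theorem in the following form, which has no hypothesis on the fundamental group.

\begin{theorem}[\cite{Don87}]\label{thm:don}
The intersection lattice of a smooth, closed, positive-definite $4$-manifold has an orthonormal basis.
\end{theorem}

Our aim is a version of this theorem over $\Lambda$. The module $H_2(M;\Lambda)$ need not be free, so we first enlarge it. If $L$ is a free $\Lambda$-module with a hermitian form $\lambda$, let $L_d=L/(t^d-1)L$. We regard $L_d$ as an integral lattice, where $[v,w]$ is the constant term of $\lambda(v,w)$ modulo $t^d-1$. If $B(t)$ is the matrix of $\lambda$ and $v$ is written as a row vector, then
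\begin{equation}\label{eq:average}
[v,v]=\frac1d\sum_{\omega^d=1}v(\omega)B(\omega)v(\omega)^* .
\end{equation}
If $B$ is invertible over $\Lambda$, then $L_d$ is unimodular.

\begin{proposition}\label{prop:hull}
Let $M$ be a closed, positive-definite, topological $4$-manifold with $H_1(M)=\Z$ and $b_2(M)=N$. There are a free $\Lambda$-module $L$ of rank $N$, a hermitian form on $L$ with matrix $B\in GL_N(\Lambda)$, and a form-preserving $\Lambda$-linear map $\varphi\colon H_2(M;\Lambda)\to L$ such that:
\begin{enumerate}
\item $B(\omega)$ is positive definite for every $\omega\in S^1$;
\item for all large primes $d$, the lattice $L_d$ is the intersection lattice of the $d$-fold cyclic cover $M_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $H=H_2(M;\Lambda)$. The other homology modules are torsion, so $H$ has rank $\chi(M)=N$. Let $L$ be the free module $\Hom(H,\Lambda)$ with the conjugate module structure, and let $\varphi(y)=\lambda(\,\cdot\,,y)$.

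\claim{1}{The cokernel $F$ of $\varphi$ is finite, and $t-1$ acts bijectively on it.}

The map $\varphi$ is Poincar\'e duality followed by evaluation $H^2(M;\Lambda)\to\Hom(H,\Lambda)$. Consider the universal coefficient spectral sequence. Since $\Ext^3$ vanishes over $\Lambda$, the only differential leaving $\Hom(H,\Lambda)$ that can be nonzero has target $\Ext^2(H_1(M;\Lambda),\Lambda)$. So $F$ embeds in this finite module, up to conjugation. As $t-1$ is bijective on $H_1(M;\Lambda)$, it is injective on $F$, and hence bijective.

\claim{2}{The form $\lambda$ extends to a nonsingular $\Lambda$-valued form on $L$.}

The map $\varphi$ becomes an isomorphism over $\Q(t)$, so $\lambda$ extends to $L$ with values in $\Q(t)$. By construction, $\lambda(\varphi(x),y)=y(x)\in\Lambda$ for $x\in H$ and $y\in L$. Let $k$ be the order of the automorphism $t$ of $F$. Both $|F|$ and $t^k-1$ annihilate $F$, so both multiply every value $\lambda(y',y)$ into $\Lambda$. These two elements are coprime in $\Lambda$, so $\lambda(y',y)\in\Lambda$. Finally, a homomorphism $L\to\Lambda$ pulls back to some $y\in\Hom(H,\Lambda)=L$. It agrees with $\lambda(\,\cdot\,,y)$ on the finite-index submodule $\varphi(H)$, and hence on $L$. Thus $B\in GL_N(\Lambda)$.

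\claim{3}{Statements \textup{(1)} and \textup{(2)} hold.}

Suppose that $d$ is coprime to $k$. An element of $F$ fixed by $t^d$ is then fixed by $t$, so $t^d-1$ is bijective on $F$. Therefore $H\to L_d$ is onto. Lift a $\Z$-basis of $L_d$ to $H$ and project it to $M_d$. This gives classes in $H_2(M_d)$ whose intersection matrix is the Gram matrix of $L_d$.

Taking $d=1$ shows that the unimodular matrix $B(1)$ is positive definite. Since $B(\omega)$ is nonsingular for all $\omega\in S^1$, statement (1) follows by continuity.

Now let $d$ be a prime so large that $d\nmid k$ and $t^d-1$ is coprime to the order of $H_1(M;\LQ)$. The Wang sequence gives $b_1(M_d)=1$, so $b_2(M_d)=\chi(M_d)=dN$. The classes constructed above span a unimodular sublattice of rank $dN$. They therefore form a basis of $H_2(M_d)$ modulo torsion.
\end{proof}

\begin{proposition}\label{prop:standard}
If $M$ is smooth, then the module $L$ of Proposition~\ref{prop:hull} has an orthonormal basis over $\Lambda$.
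\end{proposition}

\begin{proof}
Choose an integer $s\geq1$ with $B(\omega)\geq s^{-1}I$ for all $\omega\in S^1$. Choose $w\geq1$ so that all exponents appearing in $B$ lie in $[-w,w]$. Fix a prime $d>(2s+1)w$ for which Proposition~\ref{prop:hull}(2) holds. By \eqref{eq:average}, $L_d$ is positive definite. Theorem~\ref{thm:don}, applied to $M_d$, shows that $L_d$ has exactly $2dN$ vectors of square one.

\claim{1}{Every $v\in L_d$ with $[v,v]=1$ lifts to some $\tilde v\in L$ with $\lambda(\tilde v,\tilde v)=1$.}

Write $v=\sum_{j\in\Z/d}v_jt^j$ with $v_j\in\Z^N$. By \eqref{eq:average} and Parseval's identity, $\sum_j\|v_j\|^2\leq s$. So at most $s$ of the $v_j$ are nonzero. Form a graph on these indices $j$ by joining two of them when their distance in $\Z/d$ is at most $w$. The components of the graph split $v$ into nonzero, mutually orthogonal vectors of $L_d$. Each has square at least one, so there is only one component.

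After multiplying $v$ by a power of $t$, we may therefore lift it to a vector $\tilde v$ whose exponents lie in $[-sw,sw]$. The exponents of $p=\lambda(\tilde v,\tilde v)$ are then smaller than $d$ in absolute value. Hence the constant term of $p$ is $[v,v]=1$. Since $p$ is positive on $S^1$, its other Fourier coefficients have absolute value less than $1$. They are integers, so $p=1$.

\claim{2}{If $\lambda(e,e)=\lambda(e',e')=1$, then either $\lambda(e,e')=0$ or $e=\pm t^je'$ for some $j$.}

By the Cauchy--Schwarz inequality, $|\lambda(e,e')|\leq1$ at every point of $S^1$. By Parseval's identity, the integral polynomial $\lambda(e,e')$ is $0$ or $\pm t^j$. In the second case $e\mp t^je'$ has square zero, so it vanishes.

\smallskip
Choose one vector from each orbit of $\{\pm t^j\}$ on the vectors of square one in $L$. By Claim 2, the chosen vectors are orthonormal. Each orbit maps to at most $2d$ vectors of $L_d$, so by Claim 1 there are at least $N$ orbits. Finally, $N$ orthonormal vectors $e_i$ in $L$ form a basis, because $x=\sum_i\lambda(x,e_i)e_i$ for every $x\in L$.
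\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $X$ be the exterior of the H-slice disk. By Lemma~\ref{lem:filling}, the closed manifold $M=X\cup W$ is smooth and positive definite, with $H_1(M)=\Z$ and $b_2(M)=n+r$. Its infinite cyclic cover restricts to that of $W$. Propositions~\ref{prop:hull} and~\ref{prop:standard} give a form-preserving map
\begin{equation}\label{eq:embed}
\psi\colon H_2(W;\Lambda)\longrightarrow(\Lambda^{n+r},I).
\end{equation}
Let $G$ be the matrix with rows $\psi(x_1),\dots,\psi(x_r)$. Then $Q_W=GG^*$.

The matrix $Q_W(1)=G(1)G(1)^T$ is unimodular. So the rows of $G(1)$ span a rank-$r$ orthogonal summand of $\Z^{n+r}$, and such a summand is spanned by $r$ coordinate vectors. The remaining $n$ columns of $G$ vanish at $t=1$, so they are divisible by $1-t$. After reordering the columns we have $G=\bigl((1-t)C\ \ D\bigr)$ with $\det D(1)=\pm1$.
\end{proof}

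\section{The smooth characterization}\label{sec:smooth}

The two directions of Theorem~\ref{A} are proved separately. For necessity, we expand $\det(GG^*)$ by the Cauchy--Binet formula and compare it with $\Delta_K$. For sufficiency, we draw one surgery diagram that displays both disks.

\subsection{Sums of norms}
\begin{proposition}\label{prop:necessary}
Suppose that $K$ is smoothly H-slice in a positive-definite manifold with $b_2=n$ and in a negative-definite manifold with $b_2=r$, both with $H_1=0$. Then $\Delta_K$ is a sum of $\binom{n+r}{r}$ norms.
\end{proposition}

\begin{proof}
Let $W$ be the exterior of the second disk, with its orientation reversed. It is a positive-definite homology filling of $-S^3_0(K)$. Choose $x_1,\dots,x_r$ as in Theorem~\ref{B}, and let $\psi$ and $G$ be as in its proof. Write the $r\times r$ minors of $G$ as $g_0\xi_I$, where $g_0\in\Lambda$ and the $\xi_I\in\Lambda$ have no common factor. (If $r=0$, there is a single minor, equal to $1$.) By the Cauchy--Binet formula,
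\[
\det Q_W=|g_0|^2\,\Xi,\qquad\text{where}\quad\Xi=\sum_I|\xi_I|^2 .
\]
Since $\det Q_W(1)=1$, we have $\Xi(1)=1$.

Next choose a basis $y_1,\dots,y_r$ of $H_2(W;\LQ)$ modulo torsion, with intersection matrix $A$. Extend $\psi$ over $\LQ$, and let $G'$ be the matrix with rows $\psi(y_i)$. The rows of $G$ and $G'$ span the same subspace over $\Q(t)$. So the maximal minors of $G'$ are $g_1\xi_I$ for a single $g_1\in\Q(t)$. By Gauss's lemma the $\xi_I$ have no common factor in $\LQ$, so $g_1\in\LQ$. Thus $\det A=|g_1|^2\,\Xi$.

Lemma~\ref{lem:order} now gives $\Delta_K\doteq|h|^2\,\Xi$, and we may scale $h$ to be a primitive element of $\Lambda$. Both sides are symmetric, so $\Delta_K=c\,|h|^2\,\Xi$ with $c\in\Q^\times$. The polynomials $\Delta_K$ and $\Xi$ are primitive, because they take the value $1$. Gauss's lemma gives $c=\pm1$, and evaluating at $t=1$ gives $c=1$. Hence $\Delta_K=\sum_I|h\xi_I|^2$.
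\end{proof}

\subsection{Realization}
Let $U$ be an unknot. Suppose that $\alpha$ and $\beta$ are disjoint curves in its complement, each with linking number zero with $U$. Choose lifts $\tilde\alpha$ and $\tilde\beta$ to the infinite cyclic cover of $S^3\setminus U$, and set $\lk_\Lambda(\alpha,\beta)=\sum_j\lk(\tilde\alpha,t^j\tilde\beta)\,t^j$.

\begin{lemma}\label{lem:link}
Let $f_0,\dots,f_m\in\Lambda$ satisfy $f_0(1)=1$ and $f_i(1)=0$ for $i\geq1$. There is a link $U\cup\kappa\cup\mu_0\cup\dots\cup\mu_m$ such that:
\begin{enumerate}
\item $U\cup\mu_0\cup\dots\cup\mu_m$ is an unlink;
\item $U\cup\kappa$ is an unlink;
\item $\kappa\cup\mu_0\cup\dots\cup\mu_m$ is the split union of a Hopf link $\kappa\cup\mu_0$ and an unlink;
\item $\lk_\Lambda(\kappa,\mu_i)=f_i$ for all $i$, for a suitable choice of lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with an unlink $U\cup\mu_0\cup\dots\cup\mu_m$ and a small meridian $\kappa$ of $\mu_0$. Then (1)--(3) hold, and the linking polynomials are $1,0,\dots,0$. It suffices to add $\pm t^j(1-t)$ to any one of them while preserving (1)--(3).

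Use finger moves to bring one arc from each of $U$, $\mu_i$, and $\kappa$ into a ball, where they form a trivial $3$-strand braid. Replace this braid by the Borromean pure braid in which the first two strands remain straight and the strand of $\kappa$ follows the commutator of their meridians. Deleting any strand makes this braid trivial. Each sublink in (1)--(3) omits one of the three components involved, so it is unchanged.

In the infinite cyclic cover, the commutator consists homologically of meridians of two consecutive lifts of $\mu_i$, with opposite signs. So $\lk_\Lambda(\kappa,\mu_i)$ changes by $\pm t^j(1-t)$, and the other linking polynomials do not change. Using the inverse braid reverses the sign. Winding the finger of $\kappa$ around $U$ changes $j$ by any desired amount.
\end{proof}

\begin{proposition}\label{prop:realize}
If $\Delta=|f_0|^2+\dots+|f_m|^2$ and $\Delta(1)=1$, then $\Delta$ is the Alexander polynomial of a knot that is H-slice in $\CP$ and in $\#^m\CPbar$.
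\end{proposition}

\begin{proof}
Since $\sum f_i(1)^2=1$, we may reorder the $f_i$ and change a sign so that Lemma~\ref{lem:link} applies. Give $\kappa$ framing $0$ and each $\mu_i$ framing $-1$. By (3), surgery on these curves yields $S^3$. Let $K$ be the image of $U$.

The Alexander module of $K$ is presented by the matrix of linking polynomials of the framed surgery curves \cite{Lev65}. By (1), (2), and (4), this matrix is
\[
\begin{pmatrix}0&f\\ f^*&-I\end{pmatrix},\qquad f=(f_0,\dots,f_m).
\]
Its determinant is $\pm\Delta$, so $\Delta_K=\Delta$.

\claim{1}{$K$ is H-slice in $\#^m\CPbar$.}

By (2), $U$ and $\kappa$ bound disjoint standard disks in $B^4$. Remove a neighborhood of the disk bounded by $\kappa$, so that $\kappa$ becomes a dotted circle. Attach $2$-handles along the $\mu_i$. By (3), the handle on $\mu_0$ cancels the $1$-handle, and the result is a punctured $\#^m\CPbar$. The disk bounded by $U$ survives, and its boundary is $K$. It is null-homologous because $U$ has linking number zero with every other component.

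\claim{2}{$K$ is H-slice in $\CP$.}

Blow down all the $\mu_i$. By (1), $U$ remains an unknot. By (3), $\kappa$ becomes an unknot $\kappa'$ with framing $+1$, and we still have $\lk(\kappa',U)=0$. Attaching a $2$-handle to $B^4$ along $\kappa'$ gives a punctured $\CP$. The standard disk for $U$ is a null-homologous disk in it, with boundary $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The implication (1)$\Rightarrow$(2) is immediate. Proposition~\ref{prop:necessary} gives (2)$\Rightarrow$(3), and Proposition~\ref{prop:realize} gives (3)$\Rightarrow$(1). The last assertion follows from the same two propositions, since $\binom{1+m}{m}=m+1$.
\end{proof}

\begin{remark}
The summands can have larger degree than their sum. For instance,
\[
3t^2-9t+13-9t^{-1}+3t^{-2}=|t^3-t+1|^2+|t^3-2t^2+2t-1|^2 .
\]
This is the Alexander polynomial of $10_{34}$, which is not BPH-slice \cite{Bro26}. As with the Fox--Milnor condition, passing the test does not guarantee the existence of disks for a given knot.
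\end{remark}

\section{The topological characterization}\label{sec:top}

A hermitian matrix $A\in M_k(\Lambda)$ with $\det A\neq0$ \emph{presents} the linking form on its cokernel given by $A^{-1}$ modulo $\Lambda$. This form is unchanged by congruence over $\Lambda$ and by adding or removing a block $(\pm1)$.

\begin{theorem}[{\cite[Thm.~1.1]{BF15}, \cite[Thm.~5.1]{BF14}}]\label{thm:BF}
The Blanchfield pairing of any knot $K$ is presented by a hermitian matrix $A$ for which $A(1)$ is diagonal with entries $\pm1$. Conversely, given any such matrix, $K$ can be turned into a knot with Alexander polynomial one using one crossing change for each diagonal entry. Entries $+1$ give crossing changes of one sign, and entries $-1$ give crossing changes of the other sign.
\end{theorem}

We will remove the negative entries of $A(1)$ one at a time, at the cost of many positive ones. The next lemma pays this cost. It says that a sufficiently large positive polynomial is a sum of norms.

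\begin{lemma}\label{lem:large}
Let $p_0,p_1,p_2\in\Lambda$ be symmetric, with $p_2>0$ on $S^1$. Then $\ell^2p_2+\ell p_1+p_0$ is a sum of norms for some integer $\ell>0$.
\end{lemma}

\begin{proof}
Call a symmetric polynomial $\sum a_jt^j$ \emph{dominant} if $a_0>2\sum_{j>0}|a_j|$. A dominant integral polynomial is a sum of norms, since it equals
\[
\Bigl(a_0-2\sum_{j>0}|a_j|\Bigr)+\sum_{j>0}|a_j|\,\bigl|1+\operatorname{sgn}(a_j)\,t^j\bigr|^2 .
\]
Choose $\varepsilon>0$ with $p_2\geq\varepsilon$ on $S^1$. The Fej\'er--Riesz theorem gives a real Laurent polynomial whose norm is $p_2-\varepsilon$. Perturb its coefficients to obtain $u\in\LQ$ for which $e=p_2-|u|^2$ is dominant. If $\ell$ is large and $\ell u\in\Lambda$, then $\ell^2e+\ell p_1+p_0$ is integral and dominant. Adding $|\ell u|^2$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:definite}
Let $A$ be hermitian over $\Lambda$, with $A(1)$ diagonal with entries $\pm1$. If $\det A$ has no roots on $S^1$, then the linking form of $A$ is presented by a hermitian matrix $A_+$ with $A_+(1)=I$, and by a hermitian matrix $A_-$ with $A_-(1)=-I$.
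\end{proposition}

\begin{proof}
It suffices to find $A_+$, since we may then apply the same argument to $-A$. Let $A$ have size $k$, and write $\langle x,y\rangle=xAy^*$. Let $q\geq1$ be the number of negative entries of $A(1)$. We will reduce $q$ by one.

\claim{1}{There is a $y\in\Lambda^k$ with $\langle y,y\rangle<0$ on all of $S^1$.}

The negative eigenspaces of the matrices $A(\omega)$ form a complex vector bundle of rank $q$ over the closed upper semicircle. The matrices $A(\pm1)$ are real, so the two end fibers contain nonzero real vectors. Since $\mathbb C^q\setminus\{0\}$ is connected, there is a nowhere-zero section $y(\omega)$ that is real at both ends. Extend it to $S^1$ by $y(\bar\omega)=\overline{y(\omega)}$. The extension has negative square everywhere, and its Fourier coefficients are real. Approximate it uniformly by a Laurent polynomial with rational coefficients, and clear denominators.

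\claim{2}{For some $N$, the form $A\oplus I_N$ has a vector $v$ of square $-1$ such that $v(1)$ is a coordinate vector.}

Let $e\in\Z^k$ be a coordinate vector with $eA(1)e^T=-1$, and put $x=e+\ell(1-t)y$. A symmetric polynomial that vanishes at $1$ is divisible by $|1-t|^2$. Therefore
\[
-1-\langle x,x\rangle=|1-t|^2\bigl(-\ell^2\langle y,y\rangle+\ell p_1+p_0\bigr),
\]
where $p_0$ and $p_1$ are symmetric and do not depend on $\ell$. By Lemma~\ref{lem:large}, we can choose $\ell$ so that the second factor is $|g_1|^2+\dots+|g_N|^2$. Take $v=\bigl(x,(1-t)g_1,\dots,(1-t)g_N\bigr)$.

\smallskip
The vector $v$ splits off orthogonally. Its complement is projective, and hence free. So $A\oplus I_N$ is congruent to $(-1)\oplus A'$ for some $A'$. At $t=1$, the form $A'$ is the orthogonal complement of the coordinate vector $v(1)$. After a change of basis over $\Z$, the matrix $A'(1)$ is therefore diagonal, with $q-1$ entries equal to $-1$ and the rest equal to $1$. Since $A'$ presents the same linking form as $A$, and $\det A'\doteq\det A$, we finish by induction.
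\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $\Delta_K$ has no roots on $S^1$. By Proposition~\ref{prop:definite} and Theorem~\ref{thm:BF}, crossing changes of either prescribed sign turn $K$ into a knot with Alexander polynomial one. Such knots are topologically slice \cite{FQ90}, so $K$ is topologically BPH-slice.

Next suppose that $\Delta$ is symmetric, that $\Delta(1)=1$, and that $\Delta\geq0$ on $S^1$. An irreducible factor of $\Delta$ with a root on $S^1$ equals its conjugate up to a unit. It has even multiplicity, because $\Delta$ does not change sign at that root. Hence $\Delta=|h|^2\Delta'$, where $h(1)=\Delta'(1)=1$ and $\Delta'$ is symmetric with no roots on $S^1$. The case $m=0$ of Proposition~\ref{prop:realize} gives a slice knot with polynomial $|h|^2$. Its connected sum with any knot with polynomial $\Delta'$ \cite{Sei35} is topologically BPH-slice and realizes $\Delta$.

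Conversely, let $K$ be topologically BPH-slice. Glue the two disk exteriors, reversing the orientation of the negative-definite one, and call the reversed piece $W$. Proposition~\ref{prop:hull} applies to the resulting topological manifold. It shows that the matrix $A$ of Lemma~\ref{lem:order} is positive semidefinite on $S^1$. By that lemma, $\Delta_K$ does not change sign on $S^1$. Since $\Delta_K(1)=1$, it is nonnegative there.
\end{proof}

\section{Polynomials that are not sums of norms}\label{sec:examples}

As in \cite{Bro26}, a diagonal entry bounds all the summands at once, however many there are. For $\Delta\in\Lambda$ and $d\geq1$, let $a_d(\Delta)$ be the constant term of $\Delta$ modulo $t^d-1$.

\begin{proposition}\label{prop:bound}
If $\Delta$ is a sum of norms and $\omega^d=1$, then $\Delta(\omega)\leq a_d(\Delta)^2$. In particular, a $0$-bipolar knot satisfies $\det(K)\leq a_d(\Delta_K)^2$ for every even $d$.
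\end{proposition}

\begin{proof}
Let $\Delta=\sum|f_i|^2$. Reduce $f_i$ modulo $t^d-1$, and let $s_i$ be the sum of the squares of the resulting coefficients. Then $\sum s_i=a_d(\Delta)$. The coefficients are integers, so the sum of their absolute values is at most $s_i$. Hence $|f_i(\omega)|\leq s_i$, and
\[
\Delta(\omega)\leq\sum s_i^2\leq\Bigl(\sum s_i\Bigr)^2=a_d(\Delta)^2 .
\]
For the second statement, apply Theorem~\ref{A} and take $\omega=-1$.
\end{proof}

\begin{lemma}\label{lem:Pk}
For $k\geq1$, the polynomial $P_k$ is positive on $S^1$, with $a_6(P_k)=3$ and $P_k(-1)=13$.
\end{lemma}

\begin{proof}
The two values can be read off from the definition. For positivity, put $x=2-t-t^{-1}$, which ranges over $[0,4]$ on $S^1$, and put $y=x(1-x)(3-x)$. Expanding gives
\[
P_k=1+y+k\,x(4-x)(1-x)^2(3-x)^2 .
\]
For $x\in[0,1]\cup[3,4]$, both $y$ and the last term are nonnegative. For $x\in(1,3)$, the last term equals $ky^2(4-x)/x$, which is at least $y^2/3$. In that range $P_k\geq1+y+y^2/3$, and this quadratic has no real roots.
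\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\Delta_K=P_k$. By Lemma~\ref{lem:Pk} and Theorem~\ref{C}, $K$ is topologically BPH-slice. Since $13>3^2$, Proposition~\ref{prop:bound} shows that $K$ is not $0$-bipolar.

Suppose also that $K$ has unknotting number one. After mirroring, we may assume that $K$ is $0$-positive. If $mK$ were slice for some $m\geq1$, then the concordance inverse of $K$ would be concordant to the $0$-positive knot $(m-1)K$. This would make $K$ $0$-negative as well, which is a contradiction.

Finally, consider a nonempty signed sum of distinct $K_j$. Its Alexander polynomial $\Delta$ is the product of the corresponding polynomials $P_1(t^{6^j})$. Let $j$ be the smallest index that occurs, and set $d=6^{j+1}$. Every other factor is congruent to $P_1(1)=1$ modulo $t^d-1$. Hence $a_d(\Delta)=a_6(P_1)=3$, while $\Delta(\omega)=13$ at a $d$th root of unity with $\omega^{6^j}=-1$. By Proposition~\ref{prop:bound} and Theorem~\ref{A}, the sum is not $0$-bipolar.
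\end{proof}

\begin{remark}
Unlike the Fox--Milnor condition, being a sum of norms is not a concordance invariant. Suppose that $\Delta_K>0$ on $S^1$, and put $h=1+\ell(1-t)$ and $x=|1-t|^2$. Then
\[
|h|^2\Delta_K=1+x\bigl(\ell^2\Delta_K+\ell\Delta_K+(\Delta_K-1)/x\bigr).
\]
By Lemma~\ref{lem:large}, this is a sum of norms for suitable $\ell$. It is also the polynomial of the connected sum of $K$ with a slice knot. On the other hand, a single representative that fails the test shows that its whole concordance class is not $0$-bipolar.
\end{remark}

\end{document}
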